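# Muller Games with Weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** Parity games with weights, energy games, and consumption games all ask one player to keep certain quantities bounded. We study games in which such requirements may be negated and combined freely. The edges of a finite arena increment, decrement, and reset counters, and the winner of a play is an arbitrary function of the set of counters that are unbounded.

We show that the winning regions of these games are computable, as are winning strategies for both players. This extends the Büchi–Landweber theorem to all Boolean combinations of ω-regular conditions and parity or Streett conditions with integer weights. Such a result was previously known for counters that cannot be decremented, while the analogous problem for mean-payoff conditions is undecidable.

Furthermore, we answer two questions of Schewe, Weinert, and Zimmermann. Solving Streett games with weights is ExpTime-complete, and solving the one-sided variant of parity games with weights, which was conjectured to be PSpace-complete, is in NP ∩ co-NP. This variant also marks the limit of our main theorem: an implication between two one-sided Streett conditions with weights makes games undecidable.

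## 1. Introduction

The Büchi–Landweber theorem [BL69] states that games on finite graphs with ω-regular winning conditions can be solved effectively. Much of its use in synthesis comes from the closure of these conditions under Boolean operations, as a typical specification is an implication between assumptions on the environment and guarantees of the system. It is natural to ask for the same closure when assumptions and guarantees are quantitative: *if the environment keeps its backlog bounded, then the system answers requests with bounded net consumption of energy.*

For nonnegative weights, this is well understood. Finitary parity and Streett games [CHH09], their generalizations with costs [FZ14], and consumption games [BCKN12] require certain counters to be bounded. Bojańczyk [Boj14] proved that games remain decidable for all conditions definable in weak monadic second-order logic with the unbounding quantifier. These are Boolean combinations of boundedness conditions on counters that can be incremented, reset, and combined by maximum. The counters cannot be decremented.

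For weights of both signs, the known results concern conjunctions. They cover energy parity games [CD12], their multi-dimensional versions [BJK10, CRR14], bounding games [JLS15, CJLS17], and the parity games with weights of Schewe, Weinert, and Zimmermann [SWZ19]. The complexity of games with a single weight function has recently seen much progress [Ope26, Com26]. In all these games, however, only one player has to keep anything bounded. Boolean combinations have been treated when the bounds are part of the input, which makes the conditions ω-regular [LPR18].

There are reasons to expect undecidability beyond this point. Games with Boolean combinations of mean-payoff conditions are undecidable [Vel15]. Simulation games, in which both players have to keep counters nonnegative, are decidable with one counter per player [AČ98], but undecidable in general [Jan95]. Moreover, the algorithms for multi-dimensional energy games rely on one player having finite-state winning strategies and the other one having positional ones. Once negation is allowed, both players may need infinite memory.

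In this article, we show that arbitrary Boolean combinations are nevertheless decidable. We introduce *Muller games with weights*, in which the set of unbounded counters takes the role of the set of colors seen infinitely often. We compute their winning regions and winning strategies for both players. To the best of our knowledge, decidability was not known even for an implication between two Streett conditions with integer weights.

The proof first orders the counters by importance and then gives them finite capacities $N_1\ll N_2\ll\cdots$. The difficulty is that we do not know how large the capacities have to be. We therefore develop an algorithm that solves games with capacities up to a constant factor and only performs field operations and comparisons on the weights. It can be run with symbolic, infinitely large capacities. Its core is a construction that summarizes the paths of a weighted graph by a finite tree. This construction combines the idea of first-cycle games [EM79] with an acceleration of cycles in the spirit of Karp and Miller [KM69]. It does not refer to the players, so it serves both of them at once. We do not obtain an elementary bound on the running time.

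Finally, we address two problems left open in [SWZ19]. We show that solving Streett games with weights is ExpTime-complete. We also show that bounding the weight after a request only from above leaves parity games with weights in NP ∩ co-NP, which refutes the conjectured PSpace-completeness unless NP = PSpace. The expected increase in difficulty does occur, but only under negation, where this variant becomes undecidable.

## 2. Preliminaries

An **arena** is a finite directed graph $(V,E)$, possibly with parallel edges, in which every vertex has an outgoing edge and belongs to Player 0 (he) or to Player 1 (she). A **play** is an infinite path, and a **game** is an arena together with a winning condition, which assigns a winner to each play.

A **strategy** for Player $p$ maps each finite path ending in one of that player's vertices to an outgoing edge of this vertex. It is **computable** if a Turing machine computes this map. The **winning region** of a player consists of the vertices from which that player has a strategy all of whose plays he or she wins. All our conditions are Borel, so the two regions partition $V$ [Mar75].

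A **subarena** is the restriction of an arena to a set of vertices each of which retains an outgoing edge. The **$p$-attractor** of a set consists of the vertices from which Player $p$ can force a visit to it. Removing it leaves a possibly empty subarena that Player $p$ has no edge out of.

A condition is **prefix-independent** if deleting a finite prefix never changes the winner of a play. In this case, plays consistent with a winning strategy stay in the winning region of its player.

For a weighting $w$ of the edges by numbers or vectors, $w(\pi)$ is the sum of the weights along a finite path $\pi$. We write $w_i$ for the $i$-th coordinate and $\|\cdot\|$ for the maximum norm.

## 3. Muller Games with Weights

A **counter** is a map $c\colon E\to\mathbb Z\cup\{\mathsf{reset}\}$. Its value is initially zero. An edge with $c(e)\in\mathbb Z$ changes the value from $x$ to $\max\{0,x+c(e)\}$, and an edge with $c(e)=\mathsf{reset}$ changes it to zero. The counter is **bounded** in a play if its values are. Equivalently, the weights of the reset-free infixes are bounded from above. This property is prefix-independent.

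A **Muller game with weights** consists of an arena, a finite set $\Gamma$ of counters, and a family $\mathcal F\subseteq 2^\Gamma$. Player 0 wins a play if its set of unbounded counters belongs to $\mathcal F$. Our main result is the following.

**Theorem 3.1.** *Given a Muller game with weights, one can compute its winning regions and, for each player, a computable strategy that is winning from that player's region.*

A set of edges is visited infinitely often if and only if the counter that is $1$ on this set and $0$ elsewhere is unbounded. Hence, after taking products with deterministic Muller automata, we can also use arbitrary ω-regular conditions.

Next, we consider requests and responses. Schewe, Weinert, and Zimmermann [SWZ19] propose four ways to define the **amplitude** of a finite path $\pi$:

- the *two-sided* amplitudes maximize $|w(\pi')|$, and the *one-sided* amplitudes maximize $w(\pi')$;
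- the *prefix* amplitudes let $\pi'$ range over the prefixes of $\pi$, and the *infix* amplitudes let it range over the infixes.

The empty path is included in each case. Their main definition uses the two-sided prefix amplitude.

A **pair** $(Q,P,w)$ consists of requests $Q\subseteq V$, responses $P\subseteq V$, and a weighting $w\colon E\to\mathbb Z$. The **cost** of a visit to $Q$ is the amplitude of the infix from this visit to the first simultaneous or later visit to $P$. It is $\infty$ if there is no such visit. A play satisfies the pair if there is a $b\in\mathbb N$ such that almost all visits to $Q$ have cost at most $b$.

A **Streett condition with weights** is a conjunction of pairs. A **parity condition with weights** is given by a coloring of $V$ and a single weighting. It has one pair for each odd color, whose requests are the vertices of this color and whose responses are the vertices of larger even colors.

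**Corollary 3.2.** *Theorem 3.1 holds for all Boolean combinations of ω-regular conditions and parity or Streett conditions with weights, for both two-sided amplitudes and for the one-sided infix amplitude.*

*Proof.* Call a pair *open* at a position if some request up to this position has not been answered up to this position. We store this information in the vertices. Let $c^+$ and $c^-$ be the counters that add $w(e)$ and $-w(e)$, respectively, on edges leaving an open position, and that are reset on all other edges.

For the one-sided infix amplitude, the pair holds if and only if $Q$ is visited finitely often, or $P$ is visited infinitely often and $c^+$ is bounded. For the two-sided infix amplitude, we require both $c^+$ and $c^-$ to be bounded. Finally, the two two-sided amplitudes differ by a factor of at most two, so they define the same condition. ∎

We prove Theorem 3.1 in the next two sections, and return to the fourth amplitude in Sections 6 and 7.

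## 4. Solving Muller Games with Weights

We first reduce to games in which the counters are ordered, are never reset, and have to be bounded in both directions. For a weighting by vectors, the **oscillation** of a play $\rho$ in coordinate $i$ is

$$\operatorname{osc}_i(\rho)=\lim_{t\to\infty}\ \sup\{\,|w_i(\pi)| : \pi\text{ is an infix of }\rho\text{ starting after position }t\,\}.$$

It is finite if and only if the accumulated weight in coordinate $i$ is bounded in absolute value.

An **ordered bounding game** of dimension $d$ consists of an arena, a weighting $w\colon E\to\mathbb Z^d$, a **rank** in $\{1,\dots,d+1\}$ for each vertex, and an **owner** for each index in $\{1,\dots,d+1\}$. A play **violates** an index $i\le d$ if it visits rank $i$ infinitely often or has $\operatorname{osc}_i=\infty$. Every play violates $d+1$. The owner of the least violated index loses. This condition is prefix-independent.

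**Lemma 4.1.** *Computing winning regions and computable winning strategies in Muller games with weights reduces effectively to the same problem for ordered bounding games.*

*Proof.* We use two reductions. Each of them offers the players auxiliary choices between the moves of the old game. We specify a computable *canonical* way of making these choices, with the following property.

> (∗) A player who makes the auxiliary choices canonically wins the new play if its projection to the old game is finite or is won by that player.

This suffices. Given a winning strategy in the new game, a player uses it in the old game while simulating canonical choices for the opponent. By (∗), the projection is infinite and is not won by the opponent. By determinacy, both games therefore have the same winner.

*Ordering the counters.* This step follows the idea of Zielonka trees [Zie98]. The *challenger* of $S\subseteq\Gamma$ is the player who loses the plays whose set of unbounded counters is $S$. Before each move, the players build a chain $\Gamma=S_0\supset S_1\supset\dots\supset S_{|\Gamma|}=\emptyset$. The challenger of $S_k$ selects an element of $S_k$, which is removed to obtain $S_{k+1}$. The arena stores the current and the previous chain, and auxiliary edges leave all counters unchanged.

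For each nonempty $S\subseteq\Gamma$, we introduce two new counters $a_S$ and $b_S$, owned by the challenger of $S$. On an original edge, both are reset if $S$ is not in the current chain. Otherwise, $a_S$ performs the operation of the counter selected in $S$, and $b_S$ is incremented unless the previous chain made the same selection in $S$.

We list the new counters by decreasing $|S|$. The owner of the first unbounded one loses. If all are bounded, the challenger of $\emptyset$ loses. The canonical choice in $S$ is the counter whose largest value so far is least, with ties broken by a fixed order. If $S$ contains a bounded counter, this choice is eventually a fixed bounded counter.

Let Player $p$ choose canonically and win the projection, whose set of unbounded counters is $U$. Suppose that a set $S\supseteq U$ eventually belongs to all chains, as $\Gamma$ does. Then the new counters of the other sets of this size are bounded. If $a_S$ and $b_S$ are bounded too, the selection in $S$ is eventually a fixed bounded counter $c$. Thus $S\setminus\{c\}\supseteq U$ eventually belongs to all chains.

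Iterating this argument, we either obtain $U=\emptyset$ with all new counters bounded, in which case Player $p$ wins, or we find such a set $S$ for which $a_S$ or $b_S$ is the first unbounded counter. If Player $p$ were the challenger of $S$, then $U\neq S$, so $S$ would contain a bounded counter. The canonical choice would then keep $a_S$ and $b_S$ bounded. Hence the opponent is the challenger, and Player $p$ wins.

*Removing resets and truncation.* Let $c_1,\dots,c_d$ be the ordered counters. Index $i\le d$ belongs to the owner of $c_i$, and index $d+1$ to the player who loses if all counters are bounded. All vertices get rank $d+1$.

We give an edge $e$ the weight $c_i(e)$ in coordinate $i$, reading $\mathsf{reset}$ as $0$, and let it be followed by $d$ auxiliary vertices. The $i$-th of them belongs to the owner of $i$. It has a self-loop that affects only coordinate $i$, with weight $-1$ if $c_i(e)=\mathsf{reset}$ and $+1$ otherwise. The canonical choice is to take this loop until the accumulated weight in coordinate $i$ equals the value of $c_i$.

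Let Player $p$ choose canonically. If the opponent stays in a loop forever, the index of this loop is the least violated one, and Player $p$ wins. Otherwise, an index $i\le d$ of Player $p$ is violated only if $c_i$ is unbounded. An index $i\le d$ of the opponent is violated whenever $c_i$ is unbounded, since the loops can only increase the weight of a reset-free infix. This yields (∗). ∎

## 5. Solving Ordered Bounding Games

We replace boundedness by finite capacities in Section 5.1 and present the algorithm in Section 5.2. Sections 5.3 and 5.4 prove the lemma on which it rests.

### 5.1. Capacities

Let $\mathcal G$ be an ordered bounding game. Given positive, possibly infinite **capacities** $N_1,\dots,N_d$, the game $\mathcal G[N_1,\dots,N_d]$ is defined like $\mathcal G$, except that index $i$ is also violated if $\operatorname{osc}_i>N_i$. Thus $\mathcal G=\mathcal G[\infty,\dots,\infty]$.

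We say that a statement about positive integers $N_1,\dots,N_d$ holds **for separated capacities** if it holds under the quantifiers

$$\exists n_1\,\forall N_1\ge n_1\ \ \exists n_2\,\forall N_2\ge n_2\ \cdots\ \exists n_d\,\forall N_d\ge n_d .$$

Such statements are closed under finite conjunctions. They remain true if each $N_i$ is multiplied by a fixed positive integer.

**Lemma 5.1.** *For separated capacities, $\mathcal G[N_1,\dots,N_d]$ has the same winning regions as $\mathcal G$.*

*Proof.* Fix $i$ and integers $N_1,\dots,N_{i-1}$. Let $\mathcal G_N$ be the game with these capacities, capacity $N$ for index $i$, and capacity $\infty$ for all later indices. It suffices to show that $\mathcal G_N$ and $\mathcal G_\infty$ have the same winning regions for all large $N$.

A finite capacity $N_j$ can be checked by a finite *monitor*. It records the least and the largest accumulated weight in coordinate $j$ since its last restart, relative to the current one. When they differ by more than $N_j$, it signals $j$ and restarts. It signals infinitely often if and only if $\operatorname{osc}_j>N_j$. We take the product with the monitors for all $j<i$, and give each vertex the minimum of its rank and the indices currently signaled. Thereby, we may assume that the first $i-1$ coordinates of all weights are zero.

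First, consider a subarena $\mathcal B$ without ranks below $i$, and let Player $p$ own $i$. His region of $\mathcal G_N$ in $\mathcal B$ grows with $N$ and is contained in his region of $\mathcal G_\infty$. So the region of his opponent is the same set $W$ for all finite $N\ge n_{\mathcal B}$, for some $n_{\mathcal B}$.

She wins $\mathcal G_\infty$ from $W$ by playing in phases $N=n_{\mathcal B},n_{\mathcal B}+1,\dots$, as in [CHH09]. In phase $N$, she follows a winning strategy for $\mathcal G_N$ from the vertex where the phase begins, so the play stays in $W$. The phase ends as soon as it contains an infix $\pi$ with $|w_i(\pi)|>N$. If all phases end, then $\operatorname{osc}_i=\infty$ and she wins. If phase $N$ never ends, then $\operatorname{osc}_i\le N$, so the play has the same winner in $\mathcal G_N$ and $\mathcal G_\infty$.

Now let $N\ge n_{\mathcal B}$ for all such subarenas. We show by induction on its size that the regions agree in every subarena $\mathcal B$, using Zielonka's recursion [Zie98]. Let $r<i$ be the least rank in $\mathcal B$, let Player $q$ be the opponent of its owner, and let $A$ be the $q$-attractor of the vertices of rank $r$.

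- If Player $q$ wins everywhere in $\mathcal B\setminus A$, he wins everywhere in $\mathcal B$. He attracts to rank $r$ inside $A$ and restarts his winning strategy whenever the play enters $\mathcal B\setminus A$.
- Otherwise, his opponent has a nonempty region in $\mathcal B\setminus A$. She wins in $\mathcal B$ from her attractor $A'$ of this region. Every other vertex has the same winner in $\mathcal B$ as in $\mathcal B\setminus A'$.

By prefix-independence, these rules hold for both $\mathcal G_N$ and $\mathcal G_\infty$, and they refer only to smaller subarenas. ∎

### 5.2. The Algorithm

Lemma 5.1 does not tell us how to choose the capacities. We avoid this choice by treating them as indeterminates, a device familiar from asymptotic linear programming [Jer73].

Call an algorithm **algebraic** if it handles weights only by field operations and comparisons, and terminates on inputs from every ordered field. We only require its output to be meaningful for real weights. The following lemma says that an algebraic algorithm can solve games with capacities if we tolerate a gap between the capacities of the two players.

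**Lemma 5.2.** *There is an algebraic algorithm that, given an ordered bounding game with weights in $[-1,1]^d$, computes a positive integer $C$ and a partition $(W_0,W_1)$ of the vertices with the following property. For each $p\in\{0,1\}$, Player $p$ wins from $W_p$ when the indices of Player $p$ have capacity $C$ and those of the opponent have capacity $1$.*

Before proving the lemma, we use it to complete the proof of our main result.

*Proof of Theorem 3.1.* By Lemma 4.1, it suffices to consider an ordered bounding game $\mathcal G$.

Order the field $K=\mathbb Q(t_1,\dots,t_d)$ by giving a polynomial the sign of its leading coefficient, where monomials are ordered lexicographically with $t_d$ most significant. Field operations and comparisons in $K$ are computable. By induction on $d$, each $f\in K$ has the same sign as $f(N_1,\dots,N_d)$ for separated capacities.

We run the algorithm of Lemma 5.2 over $K$ on the weights $w_i(e)/t_i$, which lie between $-1$ and $1$. Let it return $C$ and $(W_0,W_1)$. This run performs finitely many divisions and comparisons. Hence, for separated capacities, the run on the rational weights $w_i(e)/N_i$ takes the same branches and returns the same result.

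Thus, for separated capacities, Player $p$ wins from $W_p$ with capacity $CN_i$ for each own index $i$ and capacity $N_i$ for each index $i$ of the opponent. By Lemma 5.1, this game has the same winning regions as $\mathcal G$ for separated capacities. So $W_0$ and $W_1$ are the winning regions of $\mathcal G$.

To compute strategies, we follow the proof of Lemma 5.1. We treat games whose first $i-1$ coordinates are zero, by downward induction on $i$. For $i=d+1$, these are parity games. For $i\le d$, we can now compute the regions of all subarenas, so Zielonka's recursion effectively reduces the task to subarenas $\mathcal B$ without ranks below $i$.

There, a monitor turns $\mathcal G_N$ into a game whose first $i$ coordinates are zero, for which we can compute strategies. We find $n_{\mathcal B}$ by increasing $N$ until $\mathcal G_N$ and $\mathcal G_\infty$ have the same regions. The owner of $i$ uses a winning strategy for $\mathcal G_{n_{\mathcal B}}$. The opponent plays in phases and computes a strategy for $\mathcal G_N$ when phase $N$ begins. ∎

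### 5.3. Proof of Lemma 5.2

We aim to replace the arena by finite trees in which the play runs until some coordinate has changed substantially. The trees cannot record small weights one at a time, as their size would then depend on the capacities. Instead, a tree counts some cycles many times at once. A *reader* follows the real path in the tree and compensates for this by jumping back to an ancestor on most traversals of such a cycle.

Formally, let $H$ be a finite directed graph with weights in $\mathbb R^d$. A **port** is a vertex without outgoing edges. Let $u$ be a vertex that is not a port, and let $R$ be a positive integer. An **$R$-summary** of $H$ from $u$ consists of the following data.

- A finite prefix-closed set $T$ of paths from $u$, viewed as a tree. Each node is either a leaf or an *inner* node, and an inner node has all its one-edge extensions as children. The root, i.e., the empty path, is inner.
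- A label $x(y)\in\mathbb R^d$ for each node $y$, which is $0$ at the root.
- A type for each leaf. The leaves that end in ports are **exits**. Every other leaf is a **stall** or an **$i$-alarm** for some coordinate $i$.
- A positive integer $C$, the **bound**.

These data have to admit a **reader**, which consists of a nonempty set of states, an error $\operatorname{err}(s)\in\mathbb R^d$ for each state $s$, and a transition function. At an inner node $y$ in state $s$, the reader takes an edge $e$ leaving the last vertex of $y$ and moves to a node $y'$ and a state $s'$. Here, $y'$ is a prefix of $ye$, possibly $ye$ itself, that has the same last vertex as $ye$ and is not a stall. We say that this step **touches** $ye$.

A **run** starts at the root in an arbitrary state, reads a path from $u$, and stops when it moves to a leaf. We require:

- **(S1)** Every step satisfies $x(y')+\operatorname{err}(s')=x(y)+\operatorname{err}(s)+w(e)$.
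- **(S2)** All labels and errors have norm at most $C$.
- **(S3)** If a run stops at an $i$-alarm, the path it has read contains an infix $\pi$ with $|w_i(\pi)|\ge R$.
- **(S4)** Every infinite run touches a stall.

The reader is only used in proofs and is not part of the output of an algorithm. Finitely many summaries can be assumed to share their states, errors, and bound. To this end, we take the product of the state sets, add the errors and the bounds, and let each reader act on its own component.

**Lemma 5.3.** *There is an algebraic algorithm that, given $H$, $u$, $R$, and an integer bounding the norms of the weights, computes an $R$-summary of $H$ from $u$.*

We postpone the proof to Section 5.4.

*Proof of Lemma 5.2.* We proceed by induction on $d$. For the induction, we also allow *terminal* vertices, at which a play ends with a prescribed winner. If $d=0$, all infinite plays have the same winner. We then solve a reachability game and put $C=1$.

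Let $d\ge1$. Obtain $H$ from the arena by redirecting every edge that enters a nonterminal vertex of rank at most $d$ to a new port, which is a copy of this vertex. The terminal vertices are ports as well. For each nonterminal vertex $v$, compute a $2$-summary $T_v$ of $H$ from $v$. Let these summaries share their states, errors, and bound $C_0$.

We define a game $\mathcal G'$ of dimension $d-1$ on the disjoint union of the trees $T_v$. The indices $1,\dots,d$ keep their owners.

- An inner node $y$ belongs to the owner of its last vertex and has rank $d$. It has an edge to each child $ye$, whose weight is $x(ye)-x(y)$ with the last coordinate dropped.
- A stall is terminal and is lost by the owner of $d+1$. An exit ending in a terminal vertex is terminal and has the same winner as this vertex.
- Any other leaf ends in a nonterminal vertex $v'$ or in its copy. It has a single edge, of weight zero, to the root of $T_{v'}$. Its rank is $i$ if it is an $i$-alarm, and is the rank of $v'$ if it is an exit.

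Let $U=2C_0+1$. We divide the weights of $\mathcal G'$ by $U$ and apply the induction hypothesis, obtaining $C'$ and $(W_0',W_1')$. We put $v$ into $W_p$ if the root of $T_v$ is in $W'_p$, assign each terminal vertex to its winner, and let $C=C'U+4C_0$. This algorithm is algebraic.

To prove it correct, let $v\in W_p$ be nonterminal. In $\mathcal G'$ with its unscaled weights, Player $p$ has a winning strategy $\sigma'$ from the root of $T_v$, with capacity $C'U$ for his indices and $U$ for those of the opponent.

In the original game, he feeds the play to the readers. He maintains a path $\pi'$ in $\mathcal G'$ that is consistent with $\sigma'$ and ends in the current node $y$ of the reader. At his own vertices, he takes the edge $e$ for which $\sigma'$ prescribes the child $ye$. After a move $e$ of either player, he extends $\pi'$ to $ye$ and then cuts it back, within the current tree, to the node $y'$ chosen by the reader. Both operations preserve consistency with $\sigma'$. When a run stops at a nonterminal leaf, $\pi'$ moves on to the next root and a new run begins in the current state.

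Let $\rho$ be a resulting play. If it ends in a terminal vertex, then $\pi'$ ends in one with the same winner, so Player $p$ wins.

Next, suppose that some run is infinite. By (S4), it touches a stall. Hence this stall is reachable consistently with $\sigma'$, so the opponent owns $d+1$. During the run, no vertex of rank at most $d$ is entered. By (S1) and (S2), the weight of every infix read has norm at most $4C_0\le C$. Thus no index of Player $p$ is violated, and he wins.

Finally, suppose that there are infinitely many runs. Then $\pi'$ converges to an infinite play $\rho'$ consistent with $\sigma'$. By (S1), in each coordinate $j<d$, the weight of the real play so far is always

$$w_j(\pi')+\operatorname{err}_j(s)-\operatorname{err}_j(s_0),$$

where $s$ and $s_0$ are the current and the initial state. Every prefix of $\rho'$ is the value of $\pi'$ at some time. Conversely, every value of $\pi'$ is a prefix of $\rho'$ ending in a root, followed by a path within one tree. Hence, by (S2),

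$$\operatorname{osc}_j(\rho')-2C_0\ \le\ \operatorname{osc}_j(\rho)\ \le\ \operatorname{osc}_j(\rho')+4C_0\qquad\text{for all }j<d. \tag{1}$$

Let $i\le d$ be the least index violated by $\rho'$. It belongs to the opponent. Consider an index $j<i$ of Player $p$. Every move of $\rho$ into a vertex of rank $j$ produces a leaf of rank $j$ on $\rho'$, so there are finitely many such moves. Also, $\operatorname{osc}_j(\rho)\le C$ by (1). So $\rho$ does not violate $j$.

It remains to show that $\rho$ violates $i$. If $i<d$ and $\operatorname{osc}_i(\rho')>U$, then $\operatorname{osc}_i(\rho)>1$ by (1). Otherwise, infinitely many leaves on $\rho'$ have rank $i$. For $i=d$, this holds because $\rho'$ visits infinitely many leaves and visits smaller ranks only finitely often. Each of these leaves stems from a visit of $\rho$ to rank $i$ or, by (S3), from an infix $\pi$ of the corresponding run with $|w_i(\pi)|\ge2$. So $\rho$ violates $i$, and its least violated index belongs to the opponent. ∎

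### 5.4. Proof of Lemma 5.3

We build summaries from smaller pieces. A **partial $R$-summary** from $u$ is defined like an $R$-summary, except that leaves ending in $u$ may have the additional type **open**.

A **flower** is a graph with exactly one vertex that is not a port. Each of its edges is a loop or leads to a port, and for summaries it is irrelevant which port this is. A partial summary $T$ induces a flower $F(T)$ with one edge of weight $x(\ell)$ for each leaf $\ell$ of $T$. This edge is a loop if $\ell$ is open, and leads to a port otherwise.

**Lemma 5.4.** *Let $T$ be a partial $R$-summary of $H$ from $u$ with bound $C$. From an $(R+2C)$-summary $T'$ of $F(T)$ with bound $C'$, one obtains an $R$-summary of $H$ from $u$ with bound $C+C'$.*

*Proof.* Replace each inner node $z$ of $T'$ by a copy of $T$, identifying the leaf $\ell$ of this copy with the child $z\ell$ of $z$. By concatenation, the nodes become paths of $H$. Writing $x'$ for the labels of $T'$, an inner node $y$ of the copy at $z$ is labeled $x'(z)+x(y)$. The leaves of $T'$ keep their labels. Its stalls and alarms keep their types, and an exit $z\ell$ gets the type of $\ell$.

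The new reader has pairs of states, whose errors are added. It runs the reader of $T$ in the current copy. When this run stops at a leaf $\ell$, it passes $\ell$ as an edge to the reader of $T'$, and moves to the node that this reader chooses. This is a legal step, and adding the two instances of (S1) gives (S1). Property (S2) is immediate.

An alarm inherited from $T$ satisfies (S3) because of the last run in a copy of $T$. For an $i$-alarm of $T'$, some consecutive leaves passed to the reader of $T'$ have total label of absolute value at least $R+2C$ in coordinate $i$. By (S1), the weight of the corresponding infix in $H$ differs from this total by the difference of two errors of $T$. Its absolute value is therefore at least $R$.

Finally, an infinite run either contains an infinite run in one copy of $T$ or induces an infinite run in $T'$. In both cases it touches a stall. ∎

Our basic partial summary accelerates loops. For example, a loop of weight $1/1000$ can be treated as a loop of weight $1$ that the reader reports only on every thousandth traversal.

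**Lemma 5.5.** *Let $F$ be a flower with $L$ loops, and let $F'$ arise by multiplying the weight of each loop $e$ by some $\lambda_e\ge1$. Let the positive integer $B$ bound the norms of the weights of $F'$. Then, for every $R$, there is a partial $R$-summary $T$ of $F$ with bound $(L+1)B$ and $F(T)=F'$.*

*Proof.* The tree has depth one. Each leaf is labeled with its weight in $F'$, and the loops are open. A state $s$ assigns a number $s_e\in[0,\lambda_e)$ to each loop $e$, and $\operatorname{err}(s)=\sum_e s_e\,w(e)$.

On a loop $e$, the reader increases $s_e$ by one. If now $s_e<\lambda_e$, it stays at the root. Otherwise, it subtracts $\lambda_e$ from $s_e$ and moves to the leaf $e$. On any other edge, it moves to the corresponding exit and keeps its state. Properties (S1) and (S2) hold, and there are neither alarms nor infinite runs. ∎

Together, these lemmas show that we may scale up the loops of a flower before summarizing it, at the price of a larger $R$. We use this to make all loops have the same absolute weight in one coordinate. This coordinate can then be stored in the vertices.

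*Proof of Lemma 5.3.* We proceed by induction on $d$, for all $R$ simultaneously. For fixed $d$, we first treat flowers and then arbitrary graphs.

*Flowers.* We use an inner induction on the number of loops. Suppose that all loops have weight zero, which includes the case without loops and the case $d=0$. We take the tree of depth one, label each leaf by its weight, and declare the loops to be stalls. The reader has a single state, with error zero, and stays at the root when it reads a loop. This is an $R$-summary.

Otherwise, fix a loop $\ell$ of nonzero weight. After scaling it by $\max\{1,1/\|w(\ell)\|\}$ and increasing $R$ accordingly, we may assume that $|w_j(\ell)|\ge1$ for some coordinate $j$. We continue in three steps.

**Step 1: making all loops large in coordinate $j$.** Redirect $\ell$ to a new port. The resulting flower has fewer loops, so we obtain an $R$-summary of it. Declaring its exits of the form $y\ell$ to be open gives a partial $R$-summary of the original flower. We may assume that

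$$x(y\ell)=x(y)+w(\ell)$$

for these leaves, since we can redefine their labels, let the reader keep its state on these steps, and increase the bound.

Now consider each inner node $y$ with $|x_j(y)|\ge\frac12$ none of whose proper prefixes has this property. The root is not among them. We delete the descendants of $y$ and declare $y$ to be an open leaf. The runs of the resulting tree $T$ are initial parts of runs of the former one, so $T$ is still a partial $R$-summary.

Every open leaf of $T$ has $|x_j|\ge\frac12$. For the new leaves this holds by definition. For a remaining leaf $y\ell$, it follows from $|x_j(y)|<\frac12$ and $|w_j(\ell)|\ge1$. Let $C$ be the bound of $T$. By Lemma 5.4, it suffices to summarize $F(T)$, all of whose loops satisfy $\frac12\le|w_j|\le C$.

**Step 2: making them equally large.** Scale each loop $e$ of $F(T)$ by $C/|w_j(e)|$, a factor between $1$ and $2C$. In the resulting flower $F^*$, every loop has $w_j=\pm C$, and all weights have norm at most $2C^2$. By Lemmas 5.4 and 5.5, it suffices to find an $R^*$-summary of $F^*$ for a known integer $R^*$.

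**Step 3: eliminating coordinate $j$.** Define a graph $Z$ with vertices $-R^*,\dots,R^*$ and the ports of $F^*$. The vertices $\pm R^*$ are ports. Every other integer $k$ has a copy of each edge of $F^*$. The copy of a loop leads to $k+1$ or $k-1$, according to the sign of its weight in coordinate $j$. The other copies lead to their original ports.

Drop coordinate $j$. The induction hypothesis for dimension $d-1$ yields an $R^*$-summary of $Z$ from $0$. We regard its nodes as paths of $F^*$, and restore coordinate $j$ by setting $x_j(y)=w_j(y)$ and $\operatorname{err}_j=0$.

Property (S1) is preserved, because a jump of the reader deletes a closed path of $Z$, and such a path has weight zero in coordinate $j$. Property (S2) holds after increasing the bound by $R^*C+2C^2$. Finally, we declare the exits ending in $\pm R^*$ to be $j$-alarms. A run that stops at one of them has read a path $\pi$ with $|w_j(\pi)|=R^*C\ge R^*$, so (S3) holds. Property (S4) is unaffected. We have obtained an $R^*$-summary of $F^*$.

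*Arbitrary graphs.* We use an inner induction on the number of vertices that are not ports. Let $H_u$ arise from $H$ by deleting the edges that leave $u$, which turns $u$ into a port. We obtain $R$-summaries $T_v$ of $H_u$ from all its vertices $v$ that are not ports, and we let them share their states and errors.

We build a tree $T$ whose root has the edges $e$ leaving $u$ as children, labeled $w(e)$. If $e$ ends in a vertex $v$ that is not a port of $H_u$, we attach a copy of $T_v$ with all labels shifted by $w(e)$. The leaves that end in $u$ are open, those that end in ports of $H$ are exits, and all others keep their types.

The reader takes the first edge without changing its state and then behaves like the reader of the attached tree. After the bound is increased by the bound on the weights, $T$ is a partial $R$-summary of $H$. We summarize the flower $F(T)$ and apply Lemma 5.4.

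It remains to check that the algorithm is algebraic. Labels and weights are handled only by field operations and comparisons. All bounds and all values of $R$ are computed from earlier such integers and from the sizes of finite graphs and trees. Each recursive call is justified by the inductions on the dimension, the number of loops, and the number of vertices. None of this depends on the field, so the algorithm terminates over every ordered field. ∎

This completes the proof of Theorem 3.1.

## 6. Streett Games with Weights

Without negation, we can determine the exact complexity, and the choice of the amplitude does not affect it.

**Theorem 6.1.**

1. *For each of the four amplitudes, solving Streett games with weights is ExpTime-complete.*
2. *For both one-sided amplitudes, solving parity games with weights is in NP ∩ co-NP.*

We reduce to **energy parity games** with weights in $\mathbb Z^k$. Player 0 wins such a game *with credit $N$* if he can satisfy a parity condition while keeping the accumulated weight at least $-N$ in every coordinate.

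**Proposition 6.2** ([CRR14, CJLS17, CD12]). *If Player 0 wins an energy parity game with some credit, then he does so with a finite-state strategy. Whether he wins with some credit can be decided in time $(nW)^{O((k+m)^3\log(k+m))}$, for $n$ vertices, largest absolute weight $W\ge1$, and $m$ even colors. For $k=1$, the problem is in NP ∩ co-NP.*

*Proof of Theorem 6.1.* For nonnegative weights, all amplitudes coincide and we obtain Streett games with costs, which are ExpTime-hard [FZ14].

For the upper bound, a two-sided pair is the conjunction of two one-sided pairs with weightings $w$ and $-w$. So consider one-sided pairs $(Q_i,P_i,w_i)$ for $i\le k$. We use the fixed-point scheme of [CHH09, FZ14, SWZ19].

For a subarena $\mathcal B$, we define an energy game whose vertices also store the set of open pairs. In coordinate $i$, an edge $e$ has weight $-w_i(e)$ if it leaves a position at which pair $i$ is open, and weight $0$ otherwise. Whenever pair $i$ is not open, Player 0 may *recharge* before the next move, using a self-loop of weight $+1$ in coordinate $i$.

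He has to make infinitely many original moves and to satisfy the classical Streett condition, i.e., visit $P_i$ infinitely often if $Q_i$ is visited infinitely often. Index appearance records [BLV96] turn this into a parity condition with $O(k)$ colors, at the price of a factor $2^{O(k\log k)}$. Let $D(\mathcal B)$ be the set of vertices from which he wins with some credit, starting without earlier requests. By Proposition 6.2, this set is computable in exponential time.

*From $D(\mathcal B)$, Player 0 wins in $\mathcal B$ for the infix amplitude.* Take a finite-state winning strategy in the energy game. No reachable cycle in the product of the arena and this strategy has a negative coordinate, since Player 1 could repeat it. Hence the weights of all infixes are bounded from below. Coordinate $i$ is not recharged between a request of pair $i$ and its response, so the costs of all answered requests are bounded. By the Streett condition, almost all requests are answered.

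*If $D(\mathcal B)=\emptyset$, Player 1 wins everywhere in $\mathcal B$ for the prefix amplitude.* She plays in phases $N=1,2,\dots$. In phase $N$, she restarts the energy game at the current vertex and follows a strategy that wins against credit $N$. She simulates Player 0 recharging each coordinate to a nonnegative level whenever he may. The phase ends when some coordinate $i$ drops below $-N$.

At that time, the request that began the current open stretch of pair $i$ has accumulated weight more than $N$, so its cost exceeds $N$. If all phases end, some pair is therefore violated. If a phase never ends, the classical Streett condition is violated.

Starting with the whole arena, we repeatedly remove the $0$-attractor of $D(\mathcal B)$ until $D(\mathcal B)=\emptyset$. Both conditions are prefix-independent, and the infix condition implies the prefix condition. Hence Player 0 wins both from all removed vertices, as Player 1 can leave a subarena only towards vertices removed earlier. Player 1 wins both from the remaining subarena, which Player 0 cannot leave. This proves the first item.

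For a parity condition, we store only the largest color with an open request. We use a single coordinate, with weight $-w(e)$ while some request is open and with recharging while none is. The recharging vertices get an odd color below all other colors, after shifting these by two. This energy parity game has polynomial size, and the argument for Player 0 is unchanged.

For Player 1, split an open stretch of weight more than $N$ at the positions where the largest open color increases. With $h$ odd colors, there are at most $h$ pieces. Each begins with a request that is not answered before the piece ends, so one of these requests has cost more than $N/h$. This suffices for her argument. The algorithm thus runs in polynomial time with an oracle in NP ∩ co-NP, which proves the second item. ∎

## 7. Undecidability for the One-Sided Prefix Amplitude

Corollary 3.2 omits one of the four amplitudes, and we now show that it has to. With the one-sided prefix amplitude, a player can build up an arbitrarily large reserve after a request and spend it later. This allows us to store large numbers, up to a bounded error.

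**Theorem 7.1.** *For the one-sided prefix amplitude, it is undecidable whether Player 0 wins a game whose winning condition is an implication between two Streett conditions with weights. This holds even with three pairs in the premise and seven pairs in the conclusion.*

*Proof.* We reduce from the halting problem for machines with two counters $a_1,a_2$, which are initially zero [Min67]. An instruction either increments a counter, or branches on whether a counter is zero and decrements it if it is not.

We use integer *registers*, which may become negative. Each register is represented by a pair whose weights are the negated updates of the register. Resetting it to zero is represented by a response followed by a request. If a register is reset infinitely often, its pair holds if and only if the register is bounded from below. Otherwise, its pair holds trivially.

The premise consists of the pairs of two registers $r,r'$, and of a pair with zero weights which requires that Player 1 does not stay in one of her loops forever. The conclusion consists of the pairs of six registers $x_1,\bar x_1,x_2,\bar x_2,y,s$, and of a pair with zero weights which requires infinitely many rounds.

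A *round* begins by resetting all registers. Player 1 then takes a loop that increments $x_1,\bar x_1,x_2,\bar x_2$, and $r$, say $u$ times. Afterwards, the machine is simulated from its initial instruction, and $s$ is decremented for each instruction. When the halting instruction is reached, the next round begins. The intended values are $x_i=2^{a_i}u$ and $\bar x_i=2^{-a_i}u$.

For $z\in\{x_1,\bar x_1,x_2,\bar x_2\}$, we use three gadgets. In each loop, the named player chooses the number of iterations.

- *Doubling $z$.* Player 0 loops on $(z\mathrel{-}=1,\ y\mathrel{+}=2)$, and $z$ is reset. He then loops on $(y\mathrel{-}=1,\ z\mathrel{+}=1)$, and $y$ is reset.
- *Halving $z$.* This is the same, with $(z\mathrel{-}=2,\ y\mathrel{+}=1)$ as the first loop.
- *Checking $z\ge mu$, for $m\in\{1,2\}$.* Player 1 loops on $(r\mathrel{-}=1,\ r'\mathrel{+}=1,\ z\mathrel{-}=m,\ y\mathrel{+}=m)$. Player 0 loops on $(y\mathrel{-}=1,\ z\mathrel{+}=1)$, and $y$ is reset. Finally, Player 1 loops on $(r'\mathrel{-}=1,\ r\mathrel{+}=1)$.

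To increment $a_i$, we double $x_i$ and halve $\bar x_i$. At a test, Player 0 claims the outcome. If he claims zero, we check $\bar x_i\ge u$. If he claims nonzero, we check $x_i\ge2u$, then halve $x_i$ and double $\bar x_i$.

Suppose that the machine halts. Player 0 claims truthfully and always transfers the whole content of a register, rounding up when halving. This maintains $x_i\ge2^{a_i}u$ and $\bar x_i\ge2^{-a_i}u$ between instructions, and no register drops below $-1$ in his own loops.

If the premise holds, there are infinitely many rounds, and $r,r'\ge-B$ throughout the play for some $B$. As $r+r'=u$ during the simulation, Player 1 takes the first loop of a check at most $u+2B$ times. Since $z\ge mu$ before the check, $z$ stays at least $-4B$. Also, $s$ is bounded because the computation is finite. So the conclusion holds.

Suppose that the machine does not halt. Player 1 chooses $u=n$ in round $n$ and takes both of her loops in each check exactly $u$ times. The premise then holds. Assume that the conclusion holds too. Then there are infinitely many rounds, and all registers are at least $-B$ for some $B$. In particular, each round simulates at most $B$ instructions. As it reaches the halting instruction, it contains a false claim.

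The three gadgets turn a value $z$ into at most $2z+3B$, $z/2+2B$, and $z+B$, respectively. Hence, up to the first false claim of a round,

$$x_i\le2^{a_i}u+M\qquad\text{and}\qquad\bar x_i\le2^{-a_i}u+M,$$

where $M$ depends only on $B$. The check following a false claim of zero takes $\bar x_i$ to at most $M-u/2$. The check following a false claim of nonzero takes $x_i$ to at most $M-u$. For large $u$, both values are below $-B$, a contradiction.

Thus Player 0 wins if and only if the machine halts. ∎

## 8. Conclusions and Future Work

We have shown that games with boundedness conditions on integer-weighted counters can be solved under arbitrary Boolean combinations. Table 1 lists the consequences for conditions with requests and responses. Among the four amplitudes proposed in [SWZ19], exactly one leads to undecidability.

| Amplitude | Parity | Streett | Boolean combinations |
|---|---|---|---|
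| Two-sided, prefix or infix | NP ∩ co-NP [SWZ19] | ExpTime-complete | decidable |
| One-sided, infix | NP ∩ co-NP | ExpTime-complete | decidable |
| One-sided, prefix | NP ∩ co-NP | ExpTime-complete | undecidable |

*Table 1. Solving games with weights.*

The main open problem is the complexity of Muller games with weights. The nested recursion in Lemma 5.3 gives no elementary upper bound, and we do not know whether one exists. It is also open whether our decrements can be combined with the maximum operation available in [Boj14]. Finally, we have not addressed optimal play. When both players have counters, the quality of a strategy is a function from the bounds of one player to those of the other, and it would be interesting to determine how fast this function has to grow.
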